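# A sharp convergence threshold and the failure of competitive exclusion in a nonlocal model of cell repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the nonlocal advection model of Ducrot–Magal and Fu–Magal are known to converge in the sense of Young measures. We find the sharp condition on the small values of the initial density that forces strong convergence. It is an integral test, independent of the dimension, the kernel and the growth law. When the test fails, we construct smooth solutions that oscillate forever, and we determine all spatially homogeneous Young measure limits. We also disprove the exclusion and coexistence principles proposed by Fu and Magal: in every dimension, the species with the larger carrying capacity can die out robustly. Corrected versions of both principles are proved.

## 1. Introduction

Give $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$ its normalized Lebesgue measure. We study the model of two co-cultured cell populations

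$$\partial_tu_i+\operatorname{div}(u_iv)=u_ih_i(u),\qquad u=u_1+u_2,\qquad v=-\nabla K*u. \tag{1}$$

Throughout, $N\ge1$ is arbitrary and we assume:

* **(K)** $K\in C^4(\mathbb T^N)$ is real and $\hat K(k)>0$ for $k\neq0$.
* **(H)** $h_i\in C^1([0,\infty))$ is nonincreasing, and $h_i(r_i)=0>h_i'(r_i)$ for some $r_i>0$.

These hypotheses follow from those of [FM], except that [FM] asks only for $K\in C^3$ when $N=1$.

Initial data $u_i^0$ are always bounded, nonnegative and *segregated*: the sets $\Omega_i=\{u_i^0>0\}$ are disjoint. We write $u^0=u_1^0+u_2^0$ and $\Omega=\Omega_1\cup\Omega_2$. The one-species model is the case $u_2^0=0$, with $r=r_1$. By [FM, §§2–3], there is a unique global solution integrated along the characteristics. It is continuous in time with values in $L^1$, bounded on bounded time intervals, and segregated.

We say that a solution *generates* a probability measure $\Pi$ on $\mathbb R^2$ if, for every continuous $\eta$,
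$$\eta(u_1(t),u_2(t))\rightharpoonup\int\eta\,d\Pi\quad\text{weakly-* in }L^\infty(\mathbb T^N)\text{ as }t\to\infty .$$
We use the same term for the scalar function $u$.

### Previous results

Ducrot and Magal [DMag] treated one species, and Fu and Magal [FM] treated two species with $r_1=r_2=r$. They proved that $u$ generates $(1-\theta)\delta_0+\theta\delta_r$ for some $\theta\in[0,1]$. Strong convergence to $r$ means $\theta=1$, and this is known when $\operatorname{ess\,inf}u^0>0$ [FM, §4].

Ducrot and Manceau [DMan] proved strong convergence for one species in one dimension, for a large class of data. Only their abstract was available to me, so I claim no novelty for positive results in that case to the extent that they overlap with theirs.

On the basis of simulations, Fu and Magal [FM, §6] proposed two principles.

* *Exclusion:* if $r_1>r_2$, then $(u_1,u_2)\to(r_1,0)$ in $L^1$.
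* *Coexistence:* if $r_1=r_2$, the mass of each species has a positive limit.

Exclusion is also observed numerically in a related model in [FGM]. To my knowledge, neither principle had been proved or disproved, and no solution with $0<\theta<1$ was known.

### New results

**Theorem 1 (sharp threshold).** *Let $r_1=r_2=r$, and let $L:[1,\infty)\to[0,\infty)$ be nondecreasing. The following are equivalent.*

*(i) Every solution whose datum satisfies*
$$|\{u^0<e^{-s}\}|\le e^{-L(s)}\quad\text{for all large }s \tag{2}$$
*has $u(t)\to r$ in $L^p$ for all $p<\infty$.*

*(ii) $\displaystyle\int_1^\infty\Big(\frac{L(s)}s\Big)^2ds=\infty$.*

For example, strong convergence holds whenever some negative power of $u^0$ is integrable. It also holds if $u^0$ has finitely many zeros, is bounded below away from them, and is at least $\exp(-C\log^2|x-x_0|)$ near each zero $x_0$. Smoothness is not enough, as the next theorem shows.

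Put $P_0=(0,0)$, $P_1=(r_1,0)$ and $P_2=(0,r_2)$.

**Theorem 2 (permanent oscillations).**

*(a) Consider one species. Let $L$ be nondecreasing with $\int_1^\infty(L/s)^2ds<\infty$, and let $\theta\in(0,1)$. There is a datum $u^0\in C^\infty$ satisfying (2) for which $u$ generates $(1-\theta)\delta_0+\theta\delta_r$. It depends only on $x_1$ and vanishes for only finitely many values of $x_1$.*

*(b) For arbitrary $r_1,r_2$, a probability measure $\Pi$ is generated by a nonzero solution if and only if $\Pi=\sum_{j=0}^2\theta_j\delta_{P_j}$ with $\theta_0<1$. Each such measure is generated from $C^\infty$ data.*

*(c) If $r_1>r_2$ and $\theta\in(0,1)$, then $\theta\delta_{P_1}+(1-\theta)\delta_{P_2}$ is generated from a datum $(r_1\mathbf 1_E,r_2\mathbf 1_{E^c})$, which has no empty space.*

*(d) For arbitrary $r_1,r_2$, there are $C^\infty$ data such that both species satisfy $\liminf_{t\to\infty}\int u_i=0$ and $\limsup_{t\to\infty}\int u_i=\min(r_1,r_2)$.*

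Part (b) contradicts the lemma "Segregation at $t=\infty$" in §5 of the December 2018 version of [FM]. The proof of that lemma passes to the limit in a product of two weakly convergent sequences. The convergence theorem of [FM] quoted above is unaffected.

The examples in Theorem 2 are specially constructed. The next result shows that both principles also fail for simple data.

**Theorem 3 (extinction regardless of fitness).** *Let $r_1,r_2$ be arbitrary, $\varepsilon\in(0,1)$ and $M>0$. There is $\delta>0$ with the following property. Let $B$ be a ball of radius at most $\delta$. Suppose that $u^0\le M$, that $u_1^0=0$ and $|u_2^0-r_2|\le\delta$ outside $B$, and that*
$$r_1|\Omega_1|+r_2|\Omega_2\cap B|\le(1-\varepsilon)\,r_2|B| . \tag{3}$$
*Then $\|u_1(t)\|_1+\|u_2(t)-r_2\|_1=O(1/t)$. If $u_1^0\not\equiv0$, then $\int u_1(t)\asymp1/t$ as $t\to\infty$.*

So a small island of species 1, placed in a small hole of species 2, dies out however large $r_1/r_2$ is. No symmetry is needed, and the data may be smooth.

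**Theorem 4 (corrected principles).** *Suppose that $u^0\not\equiv0$ and $\int_\Omega(u^0)^{-\alpha}<\infty$ for some $\alpha>0$.*

*(a) If $u^0>0$ a.e. and $r_1=r_2=r$, then $u_i(t)\to r\mathbf 1_{X_\infty(\Omega_i)}$ in $L^1$ for some bi-Lipschitz homeomorphism $X_\infty$ of $\mathbb T^N$.*

*(b) If $u^0>0$ a.e., $r_1>r_2$ and $|\Omega_1|>0$, then $\liminf_{t\to\infty}\int u_1>0$.*

*(c) If $N=1$, $r_1>r_2$ and each $\Omega_i$ is a finite union of intervals, then $(u_1,u_2)$ converges in $L^1$ to $(r_1,0)$ or to $(0,r_2)$. Under the hypotheses of (b), the limit is $(r_1,0)$.*

In the last assertion, Theorem 2(c) shows that finiteness cannot be dropped, and Theorem 3 shows that empty space cannot be allowed.

One natural question remains open here: for $N\ge2$, does a single colony $u^0=r\mathbf 1_\Omega$ with smooth boundary always converge to $r$? Theorem 3 gives a positive answer when the complement of $\Omega$ lies in a small ball and occupies a fixed fraction of it.

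## 2. Basic estimates

The kernel $K$ is even. Fejér's theorem, applied to $\Delta^2K$ at $0$, gives $\sum|k|^4\hat K(k)<\infty$.

Let $X_t$ be the flow of $v$, and put
$$J=\det DX_t,\qquad w(t,\xi)=u(t,X_t\xi),\qquad d(t)=\|\operatorname{div}v(t)\|_\infty,\qquad \bar r=\max(r_1,r_2).$$
Then $w=0$ outside $\Omega$, and along characteristics
$$\partial_t\log J=\operatorname{div}v,\qquad \partial_t\log w=h_i(w)-\operatorname{div}v\quad(\xi\in\Omega_i). \tag{4}$$
On $\Omega_i$ define $\lambda=|\log(w/r_i)|$ and $\lambda_+=\max(\log(w/r_i),0)$. By (H), we can fix $\kappa>0$ with $|h_i(r_ie^s)|\ge\kappa\min(|s|,1)$ for all real $s$. Then both $\lambda$ and $\lambda_+$ satisfy
$$\partial_t\lambda\le-\kappa\min(\lambda,1)+d\quad\text{for a.e. }t. \tag{5}$$

**Lemma 5.** *If $d\le\kappa/2$ on $[t_0,t)$, then*
$$\lambda(t)\le\lambda(t_0)\,e^{2\lambda(t_0)-\kappa(t-t_0)}+\int_{t_0}^te^{-\kappa(t-s)}d(s)\,ds .$$
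*The same holds for $\lambda_+$.*

*Proof.* Once $\lambda\le1$, it stays so, and (5) is linear. This settles the case $\lambda(t_0)\le1$. Otherwise $\lambda$ decreases at rate at least $\kappa/2$ until it reaches $1$, which takes time at most $2\lambda(t_0)/\kappa$. Before then, the first term on the right is at least $\lambda(t_0)$. Afterwards we integrate the linear inequality. ∎

The entropy below comes from [DMag, FM], and the next lemma is essentially contained there. Define
$$\mathcal E=\sum_i\int u_i\Big(\log\frac{u_i}{r_i}-1\Big),\qquad \mathcal D=\sum_k|k|^2\hat K(k)|\hat u(k)|^2,\qquad \mathcal R=\sum_i\int u_i\Big|h_i(u_i)\log\frac{u_i}{r_i}\Big| .$$

**Lemma 6.** *We have $\mathcal E'=-\mathcal D-\mathcal R$ and, with $C$ depending only on $K$,*
$$\|v\|_{C^1}^2\le C\mathcal D,\qquad \int_0^\infty d(t)^2\,dt\le C(\mathcal E(0)+\bar r). \tag{6}$$
*The solution is uniformly bounded, $d(t)\to0$, and $\sup_\xi\lambda_+(t,\xi)\to0$. Moreover $u(t)$ converges weakly to the constant $\rho=-\lim\mathcal E$, which is positive if $u^0\not\equiv0$.*

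*Proof.* By (4), on $\Omega_i$,
$$\partial_t\big[wJ(\log(w/r_i)-1)\big]=wJ\,h_i(w)\log(w/r_i)-wJ\operatorname{div}v . \tag{7}$$
Since $\int u\operatorname{div}v=\mathcal D$, integration gives the identity for $\mathcal E'$. The first bound in (6) is Cauchy–Schwarz for Fourier series. The second follows from $\mathcal E\ge-\bar r$.

When $\lambda_+\ge1$, (5) gives $\partial_t\lambda_+\le d^2/(4\kappa)$. Hence $u$ is bounded, and each $\hat u(t,k)$ is Lipschitz in $t$. For $k\ne0$ it is also square integrable, so it tends to $0$. Thus $d\to0$ by dominated convergence, and $\sup\lambda_+\to0$ by Lemma 5.

For $0<\epsilon<1$ we have $|\mathcal E+\int u|\le\epsilon\int u+\mathcal R/(\kappa\epsilon)$. As $\mathcal R$ is integrable and $\int u$ is Lipschitz, $\int u\to\rho$. Finally, a nonzero solution has $\mathcal E<0$ as soon as $\sup\lambda_+<1$, so $\rho>0$. ∎

## 3. Convergence

Put $\Lambda(t)=\int_0^td(s)\,ds$ and
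$$a(t)=\sum_ir_i\mathbf 1_{X_t(\Omega_i)},\qquad F=\mathcal E+\int a=\int_{\{a>0\}}\Big(u\log\frac ua-u+a\Big).$$
Since $u$ is bounded, $F\ge c\|u-a\|_2^2$.

Fix $t_0$ such that $d\le\kappa/2$ after time $t_0$. If $u^0(\xi)\ge e^{-\kappa t/4}$, then $\lambda(t_0,\xi)\le\kappa t/4+C$. Lemma 5 therefore gives
$$\lambda(t,\xi)\le C(1+t)e^{-\kappa t/2}+o(1)=o(1),$$
uniformly in such $\xi$. The rest of $\Omega$ is mapped by $X_t$ onto a set of measure at most
$$\mu(t)=e^{\Lambda(t)}\,\big|\{0<u^0<e^{-\kappa t/4}\}\big| .$$
Where $\lambda\le1$, the integrands of $F$ and $\mathcal R$ are both comparable to $\lambda^2$. Consequently, for large $t$,
$$F\le o(1)+C\mu,\qquad F\le C\mathcal R+C\mu . \tag{8}$$

**Proof of Theorem 1, (ii)⇒(i).** By (ii), $L$ is unbounded. Hence $u^0>0$ a.e., $a\equiv r$, and $F$ is nonincreasing. By Hardy's inequality [HLP, Thm. 327] and (6),
$$\int_0^\infty\Big(\frac{\Lambda(t)}t\Big)^2dt\le4\int_0^\infty d(t)^2dt<\infty .$$
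In view of (ii), $L(\kappa t/4)-\Lambda(t)$ cannot be bounded above. So there are $t_n\to\infty$ with $\mu(t_n)\to0$, and $F(t_n)\to0$ by (8). By monotonicity $F(t)\to0$. This gives convergence in $L^2$, and hence in every $L^p$ with $p<\infty$. ∎

The converse implication follows from Theorem 2(a).

**Proof of Theorem 4.** By (6), $\Lambda(t)=O(\sqrt t)$. Chebyshev's inequality then gives $\mu(t)\le Ce^{-ct}$. By (8), $\|u-a\|_1\to0$, and so $a\rightharpoonup\rho$.

Suppose that $u^0>0$ a.e. and $\rho\le r_2\le r_1$. Then $a\ge\rho$, so for large $t$
$$0\le\mathcal E+\rho\le F\le-C\mathcal E'+Ce^{-ct}.$$
Therefore $\int_t^\infty\mathcal D\le\mathcal E(t)+\rho$ decays exponentially, and (6) gives $\int_0^\infty\|v\|_{C^1}dt<\infty$. The maps $X_t$ are thus uniformly bi-Lipschitz and converge uniformly to a bi-Lipschitz homeomorphism $X_\infty$.

(a) Here $\rho=r$, so the preceding paragraph applies. Approximating $\mathbf 1_{\Omega_i}$ by continuous functions shows that $\mathbf 1_{X_t(\Omega_i)}\to\mathbf 1_{X_\infty(\Omega_i)}$ in $L^1$.

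(b) If $\rho\le r_2$, the same paragraph gives $\int a\ge r_2+c(r_1-r_2)|\Omega_1|$ for all $t$. This contradicts $\int a\to\rho$. So $\rho>r_2\ge\limsup\int u_2$, which proves the claim.

(c) The total variation of $a(t)$ is bounded, so $a(t)\to\rho$ strongly in $L^1$. As $a$ takes values in $\{0,r_1,r_2\}$ and $\rho>0$, we get $\rho=r_i$ and $|X_t(\Omega_i)|\to1$ for one index $i$. Under the hypotheses of (b), this index is $1$. ∎

## 4. Solutions that oscillate forever

The datum will be a mosaic whose tiles become finer near one point, and whose local mean density increases slowly towards that point. Repulsion magnifies a neighbourhood of the point and keeps uncovering finer tiles. Some parts of each tile start with an extremely small density. By the time they grow, the flow has compressed them into a negligible set.

The mean density approximately solves a smooth-kernel analogue of the transport equations in [CCF, SV], where even monotone profiles are a standard tool.

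### 4.1. Reduction to one dominant mode

Write $K_k=\hat K(k,0,\dots,0)$. The sequence $k^4K_k$, $k\ge1$, is positive and summable. Hence there are arbitrarily large $q$ such that $k^4K_k\le q^4K_q$ for all $k\ge q$. For such $q$, set
$$\sigma=2q^2K_q,\qquad\gamma_k=\frac{k^2K_{qk}}{K_q},\qquad S=\sum_{k\ge1}k^2\gamma_k .$$
Then $\gamma_1=1$, $0<\gamma_k\le k^{-2}$, and $\sigma S\le2q^{-2}\sum k^4K_k$. Fix such a $q$ large enough that
$$\sigma\le\kappa/4,\qquad 12\,\bar r\sigma S/\kappa\le1/40 . \tag{9}$$

We use data that are even $2\pi$-periodic functions of $x=qx_1$. By uniqueness, the solution keeps this form, so we work on $0\le x\le\pi$. Put
$$c_k[f]=\frac1\pi\int_0^\pi f\cos kx\,dx,\qquad \phi_k=\frac{\sin kx}{k\sin x}=\frac1k\sum_{j=0}^{k-1}\cos\big((k-1-2j)x\big).$$
The characteristics solve $\dot x=b\sin x$, where
$$b=\sigma\sum_{k\ge1}\gamma_kc_k[u]\,\phi_k,\qquad \operatorname{div}v=\partial_x(b\sin x)=\sigma\sum_{k\ge1}\gamma_kc_k[u]\cos kx . \tag{10}$$

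Introduce the coordinate $z=\log\cot(x/2)\in\mathbb R$. Then $\sin x=\operatorname{sech}z$ and $\partial_z=-\sin x\,\partial_x$, and $x\to0$ corresponds to $z\to+\infty$. We have $|\phi_k|\le1$, $|\partial_x\phi_k|\le k$ and $\partial_z\phi_k=\phi_k\cos x-\cos kx$. These give
$$|\partial_z\phi_k|+|\partial_z^2\phi_k|\le4k\operatorname{sech}z . \tag{11}$$

The characteristic with label $y\in\mathbb R$ solves $\partial_tZ=-b(t,Z)$ with $Z(0,y)=y$. In terms of labels, normalized Lebesgue measure at time $t$ has the density
$$\varrho_t(y)=\pi^{-1}Z_y\operatorname{sech}Z .$$

### 4.2. The mean profile

**Lemma 7.** *Let $L\ge0$ be nondecreasing with $\int_1^\infty(L/s)^2ds<\infty$, and let $0<\epsilon_0\le1$. There is a concave increasing $C^1$ bijection $\Phi$ of $[0,\infty)$ with $L=o(\Phi)$ such that $T=\Phi^{-1}$ and the nonincreasing function $p=1/T'$ satisfy*
$$\int_0^\infty p\le\epsilon_0,\qquad p(y)\ge c(1+y)^{-2},\qquad T(y)\ge y^2 .$$

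*Proof.* Multiply $L$ by a function increasing sufficiently slowly to infinity, and add $s^{1/3}$. This gives a nondecreasing $\tilde L\ge s^{1/3}$ with $L=o(\tilde L)$ and $\tilde L/s\in L^2(1,\infty)$. Define $\Phi$ by
$$\Phi(0)=0,\qquad\Phi'(t)=\epsilon\int_{t+1}^\infty\tilde L(s)s^{-2}ds .$$
The dual Hardy inequality $\|\int_t^\infty f(s)s^{-1}ds\|_2\le2\|f\|_2$ [HLP, Thm. 328] shows that $\Phi'\in L^2$. For small $\epsilon$ we therefore have $\int p=\int(\Phi')^2\le\epsilon_0$. In particular $\Phi(t)\le\sqrt t$, that is, $T(y)\ge y^2$.

Next, $\Phi'(t)\ge\epsilon\tilde L(t+1)/(t+1)$. So for $t\ge1$,
$$\Phi(t)\ge t\Phi'(t)\ge\epsilon\tilde L(t)/2\ge\epsilon t^{1/3}/2.$$
It follows that $L=o(\Phi)$ and $p(\Phi(t))=\Phi'(t)\ge\epsilon(1+t)^{-2/3}\ge c(1+\Phi(t))^{-2}$. ∎

Given a target mean $\rho>0$, take $\epsilon_0\le\rho$, extend $p$ by zero to $y<0$, and put
$$g(y)=\rho-\int_y^\infty p\ \in[\rho-\epsilon_0,\rho].$$
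Suppose that we are also given continuous functions $\vartheta_0,\vartheta_1,\vartheta_2\ge0$ on $\mathbb R$ with
$$\vartheta_0+\vartheta_1+\vartheta_2=1,\qquad r_1\vartheta_1+r_2\vartheta_2=g . \tag{12}$$

### 4.3. The mosaic

Let $R\ge2$ be an integer, and write $\nu=y+2R$. For each integer $n\ge-R$, divide $[n,n+1)$ into equal *tiles* $Q$ of length $(n+2R)^{-3}$.

Divide each tile into three consecutive, possibly empty, intervals $Q_0,Q_1,Q_2$ with lengths $|Q_j|=\int_Q\vartheta_j\,dy$. Let $E_j$ be the union of all the $Q_j$. The *core* $Q_j'$ consists of the points of $Q_j$ at distance more than $|Q|^2$ from its endpoints.

Define the constants
$$A=e^{32\pi S},\qquad C_1=\frac{4\pi A\cosh A}\sigma,\qquad H=\kappa+\max_ih_i(0),$$
and, for $y\ge-R$, the increasing function
$$W(y)=HC_1T(2\nu)+\nu^{3/2}.$$
Fix a smooth function $U(y)$ that vanishes for $\nu\le4R$, equals $\nu^{3/2}$ for $\nu\ge4R+1$, and lies in $[0,\nu^{3/2}]$ in between.

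Call a segregated datum *adapted* if $0\le u_i^0\le r_i$ everywhere and, in every tile,
$$u_i^0\ge r_ie^{-U}\ \text{ on }Q_i'\quad(i=1,2),\qquad u^0\le e^{-W}\ \text{ on }Q_0' .$$

Define $\ell(t)$ by $Z(t,\ell(t))=0$. For $\psi\in C^1([0,\pi])$, let $\psi_t(y)$ be the value of $\psi$ at the position of label $y$ at time $t$.

**Proposition 8.** *If $R$ is large enough, the solution with any adapted datum has $\ell(t)\to\infty$ and*
$$\int_{|y-\ell(t)|\ge s}\varrho_t\,dy\le2e^{-s/A}\qquad(s\ge0). \tag{13}$$
*Moreover, for Lipschitz $\eta$ and $\psi\in C^1$, as $t\to\infty$,*
$$\frac1\pi\int_0^\pi\psi\,\eta(u_1,u_2)\,dx=\sum_{j=0}^2\eta(P_j)\int\psi_t\vartheta_j\varrho_t\,dy+o(1). \tag{14}$$

*Proof.* Constants $c,C$ may depend on $K,h_i,q,p$. They do not depend on $R$, on $t$ or on the datum.

Transport the mean profile by setting $\bar u(t,Z(t,y))=g(y)$. Integration by parts in $x$ gives
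$$c_k[\bar u]=\frac1\pi\int p(y)\,\phi_k(Z)\operatorname{sech}Z\,dy .$$
Hence
$$|c_k[\bar u]|\le c_1[\bar u]=\beta(t):=\frac1\pi\int p\operatorname{sech}Z\,dy\in(0,1].$$
Measure the error by
$$\mathcal N(t)=\sum_{k\ge1}k\gamma_k\,|c_k[u-\bar u]| .$$
We claim that, for large $R$,
$$\mathcal N\le\beta/10\ \text{ on }[0,t)\quad\Longrightarrow\quad\mathcal N(t)\le\beta(t)/20 . \tag{15}$$
This includes $t=0$, when the hypothesis is empty. Since $\mathcal N/\beta$ is continuous, (15) implies that its hypothesis holds for all $t$. We now assume that hypothesis.

*Step 1: bounded distortion.* We have $\sum_{k\ge2}k^{-2}+\frac1{10}<\frac34$ and $\sum k\gamma_k|c_k[u]|\le2S\beta$. So (9)–(11) give, on $[0,t)$,
$$\tfrac14\sigma\beta\le b\le2\sigma\beta,\qquad d\le2\sigma\beta\le\kappa/2,\qquad|b_z|+|b_{zz}|\le32S\,b\operatorname{sech}z .$$
Every characteristic is therefore monotone, and
$$\int_0^tb\operatorname{sech}Z\,ds\le\int_{\mathbb R}\operatorname{sech}z\,dz=\pi.$$
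We integrate $\partial_t\log Z_y=-b_z$ and $\partial_t\partial_y\log Z_y=-b_{zz}Z_y$ to obtain
$$A^{-1}\le Z_y\le A,\qquad|\partial_y\log\varrho_t|\le C . \tag{16}$$
In particular $|Z|\ge|y-\ell|/A$, which proves (13).

*Step 2: the speed of magnification.* On $[\ell,\ell+1]$ we have $|Z|\le A$. Thus
$$\beta\ge\frac{p(\ell+1)}{\pi\cosh A}\ge c(1+\ell)^{-2}. \tag{17}$$
Since $\ell'=b|_{z=0}/Z_y$, it follows that $\ell'\ge p(\ell+1)/C_1$, that is, $\frac d{dt}T(\ell+1)\ge1/C_1$.

In the other direction, (10) gives $b|_{z=0}\le\pi d/2$. Adapted data have $\mathcal E(0)\le0$, so (6) and Cauchy–Schwarz give $\ell\le C\sqrt t$. Together,
$$c\,\ell(t)^2\le t\le C_1T(\ell(t)+1). \tag{18}$$

*Step 3: averaging over tiles.* Put $\omega=(\ell/2+R)^{-3}$. By (17), $\omega\le C\beta/R$. Call a tile *active* at time $t$ if it lies in $[\ell/2-R,\,2\ell+R]$. On an active tile,
$$\ell/2+R\le\nu\le2\ell+3R,\qquad|Q|\le C\omega . \tag{19}$$

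By (13), the labels outside the active tiles have $\varrho_t$-measure at most $C\omega$. The part of a tile outside its cores has relative length at most $6|Q|$. By (16), these parts of the active tiles also have total $\varrho_t$-measure at most $C\omega$.

The function $\mathbf 1_{E_j}-\vartheta_j$ has integral zero on each tile, and $|\partial_y(\psi_t\varrho_t)|\le C\|\psi\|_{C^1}\varrho_t$ by (16). Summing over the active tiles gives
$$\Big|\int(\mathbf 1_{E_j}-\vartheta_j)\,\psi_t\varrho_t\,dy\Big|\le C\|\psi\|_{C^1}\,\omega . \tag{20}$$

*Step 4: the density on the cores.* Differentiating the definition of $\beta$ gives $|\beta'|\le2\sigma\beta^2\le\kappa\beta/2$. Hence
$$\int_0^te^{-\kappa(t-s)}d(s)\,ds\le4\sigma\beta(t)/\kappa\le1 .$$
Since $\lambda_+(0)=0$, Lemma 5 gives $\lambda_+\le1$. So $w\le3\bar r$ everywhere, and $|w-r_i|\le3\bar r\lambda$ on $\Omega_i$.

Consider a label in the core $Q_i'$ of an active tile, with $i\in\{1,2\}$. If $\nu\le4R$, then $\lambda(0)=0$. If $\nu>4R$, then $\lambda(0)\le\nu^{3/2}$, while (19) and (18) give $\ell\ge\nu/8$ and $t\ge c\nu^2$. In both cases Lemma 5 yields
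$$\lambda(t)\le4\sigma\beta/\kappa+\nu^{3/2}e^{2\nu^{3/2}-c\nu^2}\le4\sigma\beta/\kappa+C\omega .$$

Now consider a label in the core $Q_0'$ of an active tile. Here $\ell+1\le2\nu$, so $t\le C_1T(2\nu)$ by (18). By (4),
$$w\le e^{Ht-W}\le e^{-\nu^{3/2}}\le C\omega .$$

All remaining labels have $\varrho_t$-measure at most $C\omega$, by Step 3. Therefore
$$\sum_{i=1}^2\int\big|u_i(t,Z)-r_i\mathbf 1_{E_i}\big|\,\varrho_t\,dy\le12\,\bar r\sigma\beta/\kappa+C\omega . \tag{21}$$

*Step 5: conclusion.* Apply (20) with $\psi=\cos kx$, and combine it with (21) and (12):
$$|c_k[u-\bar u]|\le12\,\bar r\sigma\beta/\kappa+Ck\omega .$$
Multiply by $k\gamma_k$ and sum. By (9),
$$\mathcal N(t)\le\beta/40+CS\omega\le\beta/40+C\beta/R .$$
This proves (15) for large $R$, so all the estimates above hold for all time.

By (18), $\ell\to\infty$. Then $\omega\to0$, and $\beta\to0$ by dominated convergence. Formula (14) follows from (20) and (21). ∎

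### 4.4. Proof of Theorem 2

Suppose that $\vartheta_j(y)\to\theta_j$ as $y\to+\infty$. Then (13) and (14) show that the solution generates $\sum\theta_j\delta_{P_j}$. Indeed, test functions on $\mathbb T^N$ reduce to test functions on $[0,\pi]$ by averaging over the symmetries, and general $\eta,\psi$ follow by density.

We next produce smooth adapted data. For $i=1,2$ and each nonempty core $Q_i'$, choose a smooth cutoff with values in $[0,1]$, compactly supported inside $Q_i$ and equal to $1$ on $Q_i'$. We may take its $j$th derivative to be bounded by $C_j|Q|^{-2j}$. Let $\chi_i$ be the sum of these cutoffs. Then
$$u_i^0=r_ie^{-U}\chi_i \tag{22}$$
is adapted and vanishes near $x=\pi$. The derivatives of $\chi_i$ grow at most polynomially. So every $y$-derivative of $u_i^0$ decays faster than any exponential as $y\to+\infty$. Since $\partial_x=-\cosh y\,\partial_y$, the datum is smooth and flat at $x=0$. It thus defines a smooth function on $\mathbb T^N$.

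In parts (b)–(d) we apply Lemma 7 with $L=0$.

**(b)** Take $\rho=\theta_1r_1+\theta_2r_2$, $\vartheta_i=\theta_ig/\rho$ for $i=1,2$, and the datum (22). Conversely, suppose that a nonzero solution generates $\Pi$. Segregation and the integrability of $\mathcal R$ force $\Pi$ to be supported on $\{P_0,P_1,P_2\}$. Lemma 6 excludes $\Pi=\delta_{P_0}$.

**(c)** Take $\rho=\theta r_1+(1-\theta)r_2$, $\epsilon_0\le\rho-r_2$, $\vartheta_0=0$ and $\vartheta_1=(g-r_2)/(r_1-r_2)$. The datum $(r_1\mathbf 1_{E_1},r_2\mathbf 1_{E_1^c})$ is adapted.

**(d)** Take $\rho=\min(r_1,r_2)$, $r_1\vartheta_1=g\sin^2\sqrt{|y|}$, $r_2\vartheta_2=g\cos^2\sqrt{|y|}$, and the datum (22). By (13) and (14),
$$\int u_1=\rho\sin^2\sqrt{\ell(t)}+o(1),\qquad\int u_2=\rho\cos^2\sqrt{\ell(t)}+o(1).$$
The claim follows because $\ell$ is continuous and tends to infinity.

**(a)** Apply Lemma 7 to the given $L$, and take $\rho=\theta r$, $\vartheta_1=g/r$ and $\vartheta_2=0$. Let $\varphi\ge0$ be smooth and supported in $(-1,1)$, with $\sum_n\varphi(y-n)=1$. Define
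$$\zeta(y)=\min(1,r)\sum_{n\in\mathbb Z}e^{-W(\max(n,-R)+1)}\varphi(y-n),\qquad u^0=re^{-U}\chi_1+(1-\chi_1)\zeta .$$
The function $\zeta$ is a positive constant for $y\le-R$. For $y\ge-R$ it satisfies
$$ce^{-W(y+2)}\le\zeta(y)\le e^{-W(y)},\qquad|\zeta^{(j)}(y)|\le C_je^{-\nu^{3/2}} .$$
So $u^0$ is adapted and smooth, and it vanishes only at $x=0$, which corresponds to $q$ values of $x_1$. The solution generates $(1-\theta)\delta_0+\theta\delta_r$.

It remains to check (2). We have $U\le W$ and $T(y)\ge y^2$. Hence $-\log u^0(y)\le CT(3y)$ for large $y$, with some $C\ge1$. For large $s$, the inequality $u^0(y)<e^{-s}$ therefore implies
$$y\ge\tfrac13\Phi(s/C)\ge\Phi(s)/(3C)\ge L(s),$$
by concavity and $L=o(\Phi)$. The set of such labels has measure at most $\pi^{-1}\int_{L(s)}^\infty\operatorname{sech}y\,dy\le e^{-L(s)}$.

This proves Theorem 2, and completes the proof of Theorem 1. ∎

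## 5. Proof of Theorem 3

We show that the flow contracts $B$ to a point with bounded distortion. The species inside then keep nearly their initial volume fractions, so by (3) the hole stays underpopulated and continues to contract.

Put $r=r_2$, $f=u-r$, $B_t=X_t(B)$ and $m(t)=|B_t|$. Let $\xi_0$ be the centre of $B$, and let $x_t=X_t\xi_0$. Diameters are measured after lifting to $\mathbb R^N$. In Steps 1–4, constants depend only on $K,h_i,\varepsilon,M$, and $o(1)$ means small as $\delta\to0$, uniformly in time and in the data.

We work on a maximal time interval on which
$$\operatorname{diam}B_t\le4\delta,\qquad\operatorname{osc}_B\log J\le\sqrt\delta,\qquad d\le\sqrt\delta . \tag{23}$$
For small $\delta$ these inequalities are strict at $t=0$, because $d(0)\le C\|f(0)\|_1\le C\delta$. We will improve all three.

*Step 1: the hole is underpopulated.* By (23), $m\le C\delta$. Lemma 5 gives $\lambda_+\le Ce^{-\kappa t}+C\sqrt\delta$ on $\Omega$, so $u\le C$. It also gives $|f|\le C\sqrt\delta$ outside $B_t$. By (3) and the bound on the oscillation of $\log J$,
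$$\int_{B_t}u=\int_BwJ\le\exp\big(Ce^{-\kappa t}+C\sqrt\delta\big)(1-\varepsilon)\,rm .$$
So the mass deficit $\Gamma=-\int_{B_t}f$ satisfies
$$\tfrac12\varepsilon rm-C\delta e^{-\kappa t}\le\Gamma\le rm . \tag{24}$$

*Step 2: the exterior.* Let
$$F_e=\int_{B_t^c}\Big(u\log\frac ur-u+r\Big)\asymp\int_{B_t^c}f^2.$$
We use (4), (6), (7) and $\int f\operatorname{div}v=\mathcal D$ to find
$$F_e'=\int_{B_t^c}uh_2(u)\log\frac ur-\mathcal D+\int_{B_t}f\operatorname{div}v\le-cF_e-\mathcal D+Cm\sqrt{\mathcal D}\le-cF_e+Cm^2 .$$
Now $F_e(0)\le C\delta^2$, and $m(s)\le e^{\sqrt\delta(t-s)}m(t)$ for $s\le t$. Integration gives, for some $c_0\in(0,\kappa]$,
$$\|f\|_1+\|v\|_{C^2}\le Cn,\qquad n(t):=m(t)+\delta e^{-c_0t}\le C\delta . \tag{25}$$
In particular $d\le C\delta$, which improves the third bound in (23).

*Step 3: a corrector.* The exterior responds to the hole at the same order as the deficit itself. We account for this with a corrector. Let $\tau=-rh_2'(r)>0$, and define a matrix-valued function $\Psi$ by
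$$\hat\Psi(k)=\frac{\hat K(k)\,k\otimes k}{\tau+r|k|^2\hat K(k)} .$$
Then $\Psi$ is real, symmetric and $C^1$, and $\Psi(0)$ is positive definite. Comparing Fourier coefficients gives
$$\Psi*(\tau f+r\operatorname{div}v)=\nabla v .$$
The function $f$ solves
$$\partial_tf+\operatorname{div}(fv)+r\operatorname{div}v+\tau f=G,\qquad G:=\sum_iu_ih_i(u_i)+\tau f .$$
Convolve this equation with $\Psi$ and evaluate at $x_t$. By (25),
$$\frac d{dt}\big[(\Psi*f)(x_t)\big]+\nabla v(x_t)=(\Psi*G)(x_t)+O(n^2).$$

Outside $B_t$, we have $|G|\le o(1)|f|$ by the choice of $\tau$. Inside $B_t$, the function $G$ is bounded and $\Psi(x_t-x)=\Psi(0)+O(\delta)$. Also
$$\int_{B_t}G=\frac d{dt}\int_{B_t}u-\tau\Gamma.$$
Therefore the symmetric matrix $\Theta=(\Psi*f)(x_t)-\Psi(0)\int_{B_t}u$ satisfies
$$|\Theta|\le Cn,\qquad\nabla v(x_t)+\Theta'=-\tau\Gamma\,\Psi(0)+o(1)\,n .$$
By (24), for small $\delta$ we obtain the inequalities of symmetric matrices
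$$-(Cm+C\delta e^{-c_0t})I\le\nabla v(x_t)+\Theta'\le(-cm+C\delta e^{-c_0t})I . \tag{26}$$

*Step 4: contraction.* For distinct $\xi,\xi'\in B$, put $Y=X_t\xi-X_t\xi'$. By (23) and (25), $Y'=(\nabla v(x_t)+O(\delta n))Y$. The quantity $V=Y\cdot(I+2\Theta)Y$ equals $(1+O(\delta))|Y|^2$, and
$$V'=2Y\cdot(\nabla v(x_t)+\Theta')Y+O(\delta n)|Y|^2 .$$
By (26), $(\log V)'\le-cm+C\delta e^{-c_0t}$. Hence
$$\operatorname{diam}B_t\le3\delta\exp\Big(-c\int_0^tm\Big).$$
By (4) and (25), it follows that
$$\operatorname{osc}_B\log J\le C\int_0^tn\operatorname{diam}B_s\,ds\le C\delta\int_0^t\Big(m\,e^{-c\int_0^sm}+\delta e^{-c_0s}\Big)ds\le C\delta .$$
All the bounds in (23) have been improved, so they hold for all time.

*Step 5: the rate.* The quantity $\tilde m=|B|\,J(t,\xi_0)\,e^{\operatorname{tr}\Theta}$ is comparable to $m$, and $(\log\tilde m)'=\operatorname{tr}(\nabla v(x_t)+\Theta')$. Taking traces in (26) gives
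$$c-\frac{C\delta e^{-c_0t}}{\tilde m}\le\Big(\frac1{\tilde m}\Big)'\le C+\frac{C\delta e^{-c_0t}}{\tilde m}.$$
Gronwall's lemma yields $m(t)\asymp(|B|^{-1}+t)^{-1}$. Since $\int u_1\le Cm$, estimate (25) gives $\|u_1\|_1+\|u_2-r\|_1=O(1/t)$.

Finally, suppose that $u_1^0\not\equiv0$. Choose a set of positive measure on which $u_1^0$ is bounded below by a positive constant. By Lemma 5, $w$ stays bounded below on this set. By bounded distortion, its image occupies at least a fixed fraction of $B_t$. Hence $\int u_1\asymp m\asymp1/t$. ∎
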